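\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}

\newcommand{\xhdr}[1]{\vspace{6pt}\noindent{\bf #1.}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bH}{\bar H}
\newcommand{\bG}{\bar G}
\DeclareMathOperator{\supp}{supp}

\title{Mixed Equilibria of Competitive Information Design\\ for Pandora's Box}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the game of \citet{DFHTX}, in which $n$ boxes publicly commit to signals about their prizes and compete to be chosen by an agent who searches optimally. For a common continuous prior, they determined when a pure symmetric equilibrium exists and showed that there may be none. We remove the restriction to pure strategies. For every atomless prior with full support, (1) a symmetric equilibrium exists, and we give necessary and sufficient conditions that describe all of them through one number and two convex functions; (2) for $n\ge3$ the equilibrium distribution of capped values is unique, while for $n=2$ it need not be; and (3) each such distribution is implemented by randomizing over a single parameter, the reservation value. We solve the game in closed form when the $(n-1)$st power of the prior is concave. The solution shows that a box's winning probability can be neither convex, as it is without search costs, nor linear, as it is with binary prizes.
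\end{abstract}

\section{Introduction}

In the Pandora's Box problem of \citet{W79}, an agent pays to open boxes one at a time and finally keeps a single prize. \citet{DFHTX} turned the boxes into players. Each box publicly commits to a signal that the agent will see in place of its prize, and each wants to be the box she keeps. A more informative signal raises the box's reservation value and brings her visit forward. A less informative one can make that visit more likely to end the search.

The main theorem of \citet[Theorem~4.1]{DFHTX} concerns $n$ boxes with a common continuous prior $H$ and a common cost $c$. It identifies the only candidate for a \emph{pure} symmetric equilibrium and gives a test of whether the candidate is one. If the test fails, the theorem makes no prediction. If it succeeds, the theorem does not say whether there are other symmetric equilibria. The test already fails in very simple markets.

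\begin{example}[Two Sellers with a Skewed Prior]\label{ex:intro}
Let $n=2$, $H(x)=x^{0.3}$ and $c=0.11$. \citet{DFHTX} show that there is no pure symmetric equilibrium. Competition for the first visit forces the candidate to have the largest possible reservation value, and against this candidate a seller does better by revealing nothing and being visited last.
\end{example}

This paper characterizes all symmetric equilibria of the game, pure or mixed.

\subsection{Our Contribution}

The \emph{capped value} of a box is the smaller of its realized posterior mean and its reservation value. All payoffs depend on a mixed strategy only through the distribution $K$ of its capped value, so we describe equilibria by $K$.

\xhdr{Equilibrium characterization}
Theorem~\ref{thm:main} shows that a symmetric equilibrium always exists and gives necessary and sufficient conditions on $K$. A box can choose among a continuum of reservation values, each with its own best-response problem. We show that in equilibrium only one distinction matters, namely whether the reservation value is maximal. Each of the two cases has one convex price function, and the winning probability $K^{n-1}$ is their minimum, truncated at a constant. The conditions can be written as a convex feasibility problem. The equilibria of \citet{DFHTX} are the case in which the reservation value is maximal with probability one.

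The main difficulty is that a pure strategy must put a large enough atom at the top of its capped distribution. One cannot ignore this and solve the costless game whose prior is the capped prior: that gives the wrong answer (Example~\ref{ex:kink}). We prove that the constraint can be ignored at every reservation value \emph{except} the maximal one.

\xhdr{Uniqueness and structure}
For $n\ge3$ the equilibrium $K$ is unique. For $n=2$ we exhibit a continuum of them. In all cases $K$ is induced by a simple equilibrium. It mixes one strategy of maximal reservation value with a one-parameter family of strategies that agree below a threshold and send two signals above it.

\xhdr{Applications}
When $H^{n-1}$ is concave up to the maximal reservation value, we give an equilibrium in closed form for every $n$ and $c$ (Proposition~\ref{prop:concave}). In Example~\ref{ex:intro} its capped value is uniformly distributed. We also prove existence for boxes with different priors and costs, under a specific tie-breaking rule (Proposition~\ref{prop:asym}).

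\subsection{Related Work}

Besides \citet{DFHTX}, the closest work is \citet{AW23}. For a binary prize they characterize the unique symmetric equilibrium distribution of capped values, including the mixed regime, and find that the winning probability is linear. They discuss continuous prizes as an extension and argue that their principal findings carry over, but their characterization theorem is for the binary prior. We take three ideas from them: to study mixed strategies through the capped distributions they induce, the lower bound on the top atom, and implementation by mixtures of two-signal experiments. With a continuous prior, every pure strategy in the mixture must separately satisfy a mean-preserving-spread constraint, and linearity can fail.

Without search costs, \citet{HKB19} show that the symmetric equilibrium is unique and has a convex winning probability, and \citet{DTWZ24} treat asymmetric senders. These are distribution ranking games in the sense of \citet{AH17}. \citet{L23} and \citet{DFQW26} study a different model, in which the signal is seen \emph{before} inspection and inspection reveals the prize. The former relaxes the sender's problem to one over capped values. The latter studies existence and certifies an equilibrium for two senders with a convex prior.

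The reduction of search to a comparison of capped values is due to \citet{KWW16}, \citet{A17} and \citet{CDK18}. Convex price functions are due to \citet{DM19}. Our existence proof follows the payoff-security approach of \citet{R99}. Uniqueness rests on an elementary convexity inequality (Lemma~\ref{lem:convex}), which may well be known in the theory of contests.

\section{A Model of Competitive Information Design with Mixed Strategies}\label{sec:model}

We identify a finite measure with its distribution function and put $C_F(t)=\int(x-t)_+\,dF(x)$. We write $\mu\succeq F$ if $\mu$ and $F$ have the same mass and first moment and $C_F\le C_\mu$ everywhere. Given equal mass and first moment, $C_\mu(t)-C_F(t)=\int_{-\infty}^t(\mu(x)-F(x))\,dx$.

\xhdr{Senders}
There are $n\ge2$ boxes, also called senders. Their prizes are independent with distribution $H$, which is continuous and strictly increasing on $[0,1]$, with $H(0)=0$, $H(1)=1$ and mean $\lambda$. Opening a box costs $c\in(0,\lambda)$.\footnote{If $c\ge\lambda$, every strategy has the constant capped value $\lambda-c$, and every profile is an equilibrium.} Following \citet[Section~3]{DFHTX}, a pure strategy is a distribution of posterior means, that is, a member of the weakly compact set $\cG=\{G:H\succeq G\}$. Its reservation value $\sigma_G$ is the solution of $C_G(\sigma_G)=c$. Throughout,
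\[
m=\lambda-c,\qquad S=\sigma_H,\qquad q=H(S),\qquad p=1-q,\qquad \varphi(t)=t^{n-1}.
\]
Then $0<m<S<1$, and $m\le\sigma_G\le S$ for all $G\in\cG$. A sender earns $1$ if he is selected and $0$ otherwise.

\xhdr{The agent}
The agent sees the posted strategies and applies Weitzman's rule to them, which is optimal \citep[Theorem~3.2]{DFHTX}. She resolves indifference by a uniformly random priority order. Explicitly, a closed box has score $\sigma_{G_i}$, and an open box with posterior mean $x_i$ has as its score the \emph{capped value} $\kappa_i=\min\{x_i,\sigma_{G_i}\}$. She repeatedly takes the box with the highest score, with ties going to the higher priority. She opens it if it is closed and selects it if it is open.

\xhdr{Solution concept}
A mixed strategy is a Borel probability measure $\xi$ on $\cG$. Its realization is posted before the search starts. We call $\xi$ a \emph{symmetric equilibrium} if $(\xi,\dots,\xi)$ is a Nash equilibrium among the senders. Since the realization is observed, playing $\xi$ is not the same as playing its average.

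\section{Characterizing Capped Value Distributions}\label{sec:capped}

Let $\bG$ be the law of $\min\{x,\sigma_G\}$ for $x\sim G$. The \emph{law} of a mixed strategy is $K_\xi=\int\bG\,d\xi(G)$. An \emph{equilibrium law} is the law of a symmetric equilibrium.

A score is never below the capped value, and the selected box has score equal to its capped value. So the agent selects the largest capped value, with ties broken by priority. If his rivals have law $K$, a sender with law $F$ therefore earns
\begin{equation}\label{eq:payoff}
U(F,K)=\int u_K\,dF,\qquad u_K(x)=\int_0^1\varphi\big(sK(x)+(1-s)K(x-)\big)\,ds .
\end{equation}
By symmetry, $U(K,K)=1/n$ for every distribution $K$. Hence $\xi$ is a symmetric equilibrium if and only if $U(\bG,K_\xi)\le1/n$ for all $G\in\cG$.

The capped prior $\bH$ equals $H$ on $[0,S)$ and has an atom $p$ at $S$. In particular,
\begin{equation}\label{eq:tangent}
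C_{\bH}(t)\ge p(S-t)\qquad(t\le S).
\end{equation}
Define two convex sets of distributions on $[0,S]$, all with mean $m$:
\[
\cK_1=\{F:\bH\succeq F,\ F(\{S\})=p\},\qquad \cK_0=\{F:\bH\succeq F,\ F(\{S\})=0\}.
\]
Call $F$ \emph{pure} if $F=\bG$ for some $G\in\cG$. The next lemma is proved in Appendix~\ref{app:capped}.

\begin{lemma}\label{lem:capped}
\begin{enumerate}
\item[(a)] If $\bH\succeq F$, then $F(\{S\})\le p$. The map $G\mapsto\bG$ is continuous, with $\bG\in\cK_1$ if $\sigma_G=S$ and $\bG\in\cK_0$ otherwise.
\item[(b)] Let $\bH\succeq F$, $\sigma=\max\supp F$ and $s=F(\{\sigma\})>0$. If $\sigma+c/s\le S+c/p$, then $F=\bG$, where $G\in\cG$ is obtained from $F$ by moving the atom at $\sigma$ to $\sigma+c/s$. In particular, $F$ is pure if $s\ge p$, and every member of $\cK_1$ is pure.
\end{enumerate}
\end{lemma}

\section{Equilibrium Analysis}\label{sec:eq}

Suppose each rival chooses the reservation value $S$ with probability $\alpha$. Then the capped value $S$ wins with probability
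\[
\tau(\alpha)=\int_0^1\varphi(1-s\alpha p)\,ds .
\]

\begin{definition}[Price Function]
A price function is a convex nondecreasing function $P:[0,S)\to[0,\infty)$. We set $P(S)=P(S-)\in[0,\infty]$.
\end{definition}

\begin{theorem}\label{thm:main}
For every $H$, $c$ and $n\ge2$ as in Section~\ref{sec:model}, the following hold.
\begin{enumerate}
\item[(a)] \textbf{Existence.} There is a symmetric equilibrium.
\item[(b)] \textbf{Characterization.} A distribution $K$ is an equilibrium law if and only if there are $\alpha\in[0,1]$ and price functions $P_0,P_1$ such that
\begin{enumerate}
\item[(i)] $K=\alpha K_1+(1-\alpha)K_0$ for some $K_1\in\cK_1$ and $K_0\in\cK_0$;
\item[(ii)] $K^{n-1}=\min\{P_0,\,P_1,\,(1-\alpha p)^{n-1}\}$ on $[0,S)$;
\item[(iii)] $\int_0^SP_0\,dH+pP_0(S)\le\frac1n$ \ and \ $\int_0^SP_1\,dH+p\,\tau(\alpha)\le\frac1n$.
\end{enumerate}
The same is true with (ii) weakened to (ii$'$): $K^{n-1}\le\min\{P_0,P_1\}$ on $[0,S)$.
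\item[(c)] \textbf{Uniqueness.} For $n\ge3$ there is exactly one equilibrium law. For $n=2$ the equilibrium laws form a convex set, which can be infinite.
\item[(d)] \textbf{Structure.} The restriction of an equilibrium law $K$ to $[0,S)$ is atomless, and its support is an interval $[0,b]$. If $\alpha=1$, then $K$ is pure. If $\alpha<1$, there are $a<m_0<b$ such that $K^{n-1}$ is affine on $[a,b)$, and $K$ is the law of the following equilibrium. With probability $\alpha$, play one fixed strategy with reservation value $S$. Otherwise draw $\sigma$ from a density on $(m_0,b)$ and play a strategy $G_\sigma$ with reservation value $\sigma$. All the $G_\sigma$ agree on $[0,a]$, and each has exactly two support points above $a$.
\end{enumerate}
\end{theorem}

Condition (i) splits $K$ according to whether the reservation value is maximal. It does not require $K_0$ to be the law of any mixed strategy; that $K$ can be implemented is a conclusion of the theorem. In (ii) and (iii), $P_1$ prices the deviations with reservation value $S$, and the single function $P_0$ prices all the others. Conditions (i), (ii$'$) and (iii) are jointly convex in $(\alpha,\alpha K_1,(1-\alpha)K_0,P_0,P_1)$, and they are linear when $n=2$.

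The next two examples show that both price functions are needed and that uniqueness requires $n\ge3$. They are verified in Section~\ref{sec:concave}.

\begin{example}[A Concave Kink]\label{ex:kink}
Let $n=3$ and $c=1/10$. Let $H(x)=\frac35(2x)^{1/19}$ on $[0,\frac12]$, and let $H$ be affine on $[\frac12,1]$. Then $S=\frac12$, and the unique equilibrium law has $\alpha=\frac57$. The function $K^2$ interpolates linearly between $(0,0)$, $(\frac3{40},\frac9{49})$ and $(\frac{837}{2200},\frac{25}{49})$, and is then constant up to $S$. At $\frac3{40}$ its slope drops from about $2.45$ to about $1.07$. A sender free to choose any $F$ with $\bH\succeq F$ would gain by pooling the mass of $K$ around this kink. So $K$ is not an equilibrium of the costless game with prior $\bH$.
\end{example}

\begin{example}[Multiple Equilibria with Two Senders]\label{ex:multi}
Let $n=2$, $H(x)=x^{1/3}$ and $c=11/64$. For every $\alpha\in[\frac45,1)$, the following is an equilibrium law:
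\[
K=\tfrac\alpha2\,\mathrm{Unif}\big[0,\tfrac1{16}\big]+(1-\alpha)\,\mathrm{Unif}\big[\tfrac1{16},\tfrac3{32}\big]+\tfrac\alpha2\,\delta_{1/8}.
\]
\end{example}

\subsection{Proof of Theorem~\ref{thm:main}}

\xhdr{Technical challenges and proof overview}
The set $\cK_0$ ignores the constraint on the top atom, and this creates a gap in each direction of (b). A solution of (i)--(iii) might not be the law of a mixed strategy. Conversely, an equilibrium might be beaten by a member of $\cK_0$ that no sender can play, in which case $P_0$ would not exist. We close both gaps at once through the following notion.

\begin{definition}[Unbeatable Distribution]
A distribution $K$ is unbeatable if it satisfies (i), has no atom in $[0,S)$, and $U(F,K)\le1/n$ for every pure $F$.
\end{definition}

For unbeatable $K$ we have $\alpha=K(\{S\})/p$, and we call any pair $(K_0,K_1)$ as in (i) a \emph{decomposition}. We write $u$ for the function $K^{n-1}$ on $[0,S)$, extended continuously to $S$. Thus $u=u_K$ on $[0,S)$, while $u(S)=\varphi(1-\alpha p)\le\tau(\alpha)=u_K(S)$. The proof has five steps.
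\begin{itemize}
\item \textbf{Step 1.} An equilibrium exists, and every equilibrium law is unbeatable.
\item \textbf{Step 2.} Payoffs are convex in the rivals' law.
\item \textbf{Step 3.} If $\alpha<1$, some decomposition gives $K_0$ sole use of a heavy block just below $S$.
\item \textbf{Step 4.} This block yields best responses whose atom constraint is slack. Hence dropping the constraint creates no profitable deviation.
\item \textbf{Step 5.} Duality gives $P_0$ and $P_1$, and shows that those best responses implement $K_0$.
\end{itemize}
The auxiliary Lemmas~\ref{lem:ties}, \ref{lem:twopoint} and~\ref{lem:duality} are proved in Appendix~\ref{app:eq}.

\xhdr{Step 1 -- Ties and existence}
At an arbitrarily small cost, a sender can win every tie below $S$.

\begin{lemma}\label{lem:ties}
Let $v:[0,S]\to[0,1]$ be nondecreasing. Put $v^-(0)=0$, $v^-(x)=v(x-)$ for $0<x<S$, and $v^-(S)=v(S)$. Then $\sup_{G\in\cG}\int v^-\,d\bG=\sup_{G\in\cG}\int v\,d\bG$.
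\end{lemma}

\begin{lemma}\label{lem:exist}
A symmetric equilibrium exists, and every equilibrium law is unbeatable.
\end{lemma}
\begin{proof}
For a distribution $K$ on $[0,S]$, let $v_K=K^{n-1}$ on $[0,S)$ and $v_K(S)=u_K(S)$. Then $v_K$ is nondecreasing and $v_K^-\le u_K\le v_K$. By Lemma~\ref{lem:ties},
\begin{equation}\label{eq:sup}
\sup_G\int v_K^-\,d\bG=\sup_GU(\bG,K)=\sup_G\int v_K\,d\bG .
\end{equation}
For each $x$, including $x=S$, the number $v_K^-(x)$ is a continuous nondecreasing function of $K(x-)$. It is therefore lower semicontinuous in $K$. By Fatou's lemma and the continuity of $\xi\mapsto K_\xi$, each set
\[
E_G=\Big\{\xi:\int v^-_{K_\xi}\,d\bG\le1/n\Big\}
\]
is closed in the compact metrizable space of mixed strategies. Given $G^1,\dots,G^k$, the game restricted to these strategies has a symmetric equilibrium \citep{N51}, and it lies in $E_{G^1}\cap\dots\cap E_{G^k}$. Hence some $\xi$ lies in every $E_G$. By \eqref{eq:sup} it is a symmetric equilibrium.

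Now let $K=K_\xi$ be any equilibrium law. Lemma~\ref{lem:capped}(a) gives (i) with $\alpha=\xi(\{G:\sigma_G=S\})$. By \eqref{eq:sup}, $\int v_K\,dK\le1/n=\int u_K\,dK$. Since $v_K>u_K$ at every atom in $[0,S)$, there is no such atom.
\end{proof}

\xhdr{Step 2 -- Convexity in the rivals' law}

\begin{lemma}\label{lem:convex}
For all distributions $K$ and $L$ we have $U(L,K)+U(K,L)\ge2/n$. If $n\ge3$, equality implies $K=L$.
\end{lemma}
\begin{proof}
Let $R=(K+L)/2$. By \eqref{eq:payoff} and the convexity of $\varphi$, we have $u_R\le(u_K+u_L)/2$. Integrating against $R$ gives
\[
\frac1n\le\frac14\Big(\frac2n+U(L,K)+U(K,L)\Big),
\]
which is the inequality. If $n\ge3$, then $\varphi$ is strictly convex, so equality forces $K(x)=L(x)$ on a set $A$ of full $R$-measure. The set $A$ has full measure under both $K$ and $L$. Thus $K(t)=\sup\{K(x):x\in A,\ x\le t\}$ for all $t$, with $\sup\emptyset=0$, and likewise for $L$. Hence $K=L$.
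\end{proof}

\xhdr{Step 3 -- Sorting the decomposition}
A distribution can have many decompositions. We choose one whose two parts are as close to each other as possible.

\begin{lemma}\label{lem:sort}
Let $K$ be unbeatable with $0<\alpha<1$. There are a decomposition and points $0\le r\le a<S$ such that
\begin{enumerate}
\item[(1)] $K_0(r)=K_1(r)$ and $C_{K_1}(r)\le C_{K_0}(r)$;
\item[(2)] $K_0$ has no mass in $(r,a]$, and $K_1$ has no mass in $(a,S)$;
\item[(3)] $K_0(a)<q$ and $C_{K_0}(a)\le C_{K_1}(a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The decompositions are exactly the pairs with $\bH\succeq K_0$, $\bH\succeq K_1$, $K_1(\{S\})\ge p$ and $\alpha K_1+(1-\alpha)K_0=K$. They form a weakly compact set. Choose one that minimizes $\int_0^SD(t)^2dt$, where $D=C_{K_1}-C_{K_0}$. Neither part has an atom below $S$, so $D'=K_1-K_0$ is continuous on $[0,S)$. Moreover $D(0)=D'(0)=D(S)=0$ and $D'(S-)=-p$.

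\emph{Claim. If $J$ is a component of $\{D>0\}$, there are no $x<y$ in $J$ with $x\in\supp K_0$ and $y\in\supp K_1$. The same holds for $\{D<0\}$ with the indices exchanged.}

Suppose there are such $x<y$. Since $D$ vanishes at the left end of $J$, there is $w\in J$ with $w<x$ and $D'(w)>0$. Take small disjoint closed intervals around $x$ and $y$ inside $J\cap(w,S)$. Let $\nu_0$ and $\nu_1$ be $K_0$ and $K_1$ conditioned on these respective intervals, with means $x_0<x_1$. Define a signed measure $\zeta$ and a function $\eta$ by
\begin{gather*}
B=\frac{D(w)+D'(w)(x_0-w)}{x_1-x_0}>0,\qquad
\zeta=(K_1-K_0)|_{[0,w]}-(B+D'(w))\nu_0+B\nu_1,\\
\eta(t)=\int(t-s)_+\,d\zeta(s).
\end{gather*}
Then $\eta=D$ on $[0,w]$. To the right of $\supp\nu_1$,
\[
\eta(t)=D(w)+D'(w)(t-w)-(B+D'(w))(t-x_0)+B(t-x_1)=0 .
\]
So $\zeta$ has zero mass and zero first moment, and $\eta=C_\zeta$. For $t\ge\max\supp\nu_0$ this gives $\eta(t)=BC_{\nu_1}(t)\ge0$. On $[w,\max\supp\nu_0]$ the function $\eta$ is concave with nonnegative end values, so it is nonnegative there too. Also $D$ is bounded away from zero on $[w,\max\supp\nu_1]$. Hence, for small $\varepsilon>0$, the number $\varepsilon\eta(t)$ lies between $0$ and $D(t)$ for every $t$.

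Put $\tilde K_1=K_1-\varepsilon(1-\alpha)\zeta$ and $\tilde K_0=K_0+\varepsilon\alpha\zeta$. For small $\varepsilon$ these are nonnegative measures, because on $[0,w]$ they are convex combinations of $K_0$ and $K_1$, and each $\nu_j$ is at most a constant times $K_j$. Their masses, means, atoms at $S$ and weighted sum are unchanged. Both $C_{\tilde K_0}$ and $C_{\tilde K_1}$ lie pointwise between $C_{K_0}$ and $C_{K_1}$, hence below $C_{\bH}$. So they form a decomposition. Its difference $D-\varepsilon\eta$ has a strictly smaller square integral, a contradiction. The argument is symmetric in the two indices, so the claim follows.

Since $D'(S-)<0$, the set $\{D>0\}$ has a component $(z,S)$. On it $D'$ is somewhere positive and tends to $-p$, so $K_0$ has mass there. Let $a$ be the supremum of $\{z\}\cup(\supp K_1\cap(z,S))$. Then $K_1$ has no mass in $(a,S)$. By the claim, $a<S$ and $K_0$ has no mass in $[z,a]$. So $D'$ attains its maximum over $[z,S)$ at $a$, and $0<D'(a)=q-K_0(a)$. As $D(a)\ge0$, we have (3).

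If $D'(z)=0$, take $r=z$. Otherwise $D'(z)>0$, and $z$ is the right end of a component $(z',z)$ of $\{D<0\}$. Let $r$ minimize $D$ on this component. Then $D'(r)=0$ and $D(r)<0$, which is (1). Since $D'$ is negative somewhere in $(z',r)$ and vanishes at $r$, the measure $K_1$ has mass in $(z',r)$. By the claim, $K_0$ has none in $(r,z)$. This gives (2).
\end{proof}

Since $K_1$ is pure and $U(K,K)=1/n$, every decomposition of an unbeatable $K$ with $\alpha<1$ satisfies
\begin{equation}\label{eq:K0}
U(K_0,K)\ge1/n .
\end{equation}

\begin{lemma}\label{lem:block}
Let $K$ be unbeatable with $\alpha<1$. There are a decomposition and a point $a\in[0,S)$ with the following properties. Write $M=1-K_0(a)$, $t_1=K(a)$ and $t_2=1-\alpha p$, and let $\bar u$ be the average of $\varphi$ over $[t_1,t_2]$. Then $M>p$, the measures $K$ and $(1-\alpha)K_0$ agree on $(a,S)$, and
\begin{align}
C_{K_0}(a)&\le p(S-a),\label{eq:B1}\\
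M\bar u&\ge(M-p)\varphi(t_1)+p\,\varphi(t_2).\label{eq:B2}
\end{align}
\end{lemma}
\begin{proof}
First let $\alpha=0$, so that $K_0=K$ and $t_2=1$. The function $C_K(t)-p(S-t)$ equals $m-pS=\int_0^Sx\,dH>0$ at $t=0$. It is negative just below $S$, because $K$ has no atom at $S$. Let $a\in(0,S)$ be a root. Then $p(S-a)=C_K(a)<M(S-a)$, so $M>p$. Let $F=K|_{[0,a]}+(M-p)\delta_a+p\delta_S$. We have $C_F=C_K$ up to $a$, and $C_F(t)=p(S-t)$ on $[a,S]$. By \eqref{eq:tangent}, $F\in\cK_1$. The inequality $U(F,K)\le U(K,K)$ is exactly \eqref{eq:B2}.

Now let $0<\alpha<1$, and use the decomposition and points of Lemma~\ref{lem:sort}. Since $C_{K_1}(a)=p(S-a)$, only \eqref{eq:B2} needs proof. By (1), the restrictions of $K_0$ and $K_1$ to $[0,r]$ have the same mass, and that of $K_1$ has the weakly larger first moment. Push $K_0|_{[0,r]}$ upward by $x\mapsto r-\theta(r-x)$, with $\theta\in[0,1]$ chosen to equalize the two moments, and add $K_1|_{(r,S]}$. The result $F$ has mean $m$. It satisfies $C_F\le C_{K_0}$ on $[0,r]$, since $F\le K_0$ there as distribution functions, and $C_F=C_{K_1}$ on $[r,S]$. So $F\in\cK_1$, and $U(F,K)\le U(K_0,K)$ by \eqref{eq:K0}. On $[0,r]$, $F$ earns at least as much as $K_0$. Therefore
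\begin{equation}\label{eq:upper}
\int_{(r,S]}u_K\,dK_1\le\int_{(r,S]}u_K\,dK_0=M\bar u .
\end{equation}
By (1) and (2), $K(r)=1-M$ and $t_1=1-M+\alpha(M-p)$. Consider the convex function
\[
h(s)=(M-p)\,\varphi\big(1-M+s(M-p)\big)+p\,\varphi(1-sp),\qquad s\in[0,1].
\]
A change of variables gives
\[
\frac1\alpha\int_0^\alpha h=\frac1\alpha\Big(\int_{1-M}^{t_1}\varphi+\int_{t_2}^1\varphi\Big)=\int_{(r,S]}u_K\,dK_1,
\qquad
\frac1{1-\alpha}\int_\alpha^1h=\frac1{1-\alpha}\int_{t_1}^{t_2}\varphi=M\bar u .
\]
By Jensen's inequality and \eqref{eq:upper}, both $h(\alpha/2)$ and $h((1+\alpha)/2)$ are at most $M\bar u$. By convexity so is $h(\alpha)$, which is the right side of \eqref{eq:B2}.
\end{proof}

\xhdr{Step 4 -- Removing the atom constraint}
Keep the setting of Lemma~\ref{lem:block}. Let $N$ be $K_0$ conditioned on $(a,S)$, and let $m_0$ be its mean. Then $m_0>a$, $m_0\ge m$ and $\int u\,dN=\bar u$. Put
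\[
\rho=\frac{\bar u-\varphi(t_1)}{\varphi(t_2)-\varphi(t_1)}\in(0,1),\qquad b=a+\frac{m_0-a}{\rho}.
\]
Inequality \eqref{eq:B2} says that $M\rho\ge p$. With \eqref{eq:B1} it gives $b-a\le M(m_0-a)/p=C_{K_0}(a)/p\le S-a$, so $b\le S$.

Let $\ell$ be the affine function with $\ell(a)=\varphi(t_1)$ and $\ell(b)=\varphi(t_2)$. Then $\ell(m_0)=\bar u$. The block that would make the winning probability equal to $\ell$ is
\[
N^\circ(x)=\frac{\ell(x)^{1/(n-1)}-t_1}{t_2-t_1},\qquad x\in[a,b].
\]
Since $\int\ell\,dN^\circ=\bar u$, it also has mean $m_0$.

\begin{lemma}\label{lem:twopoint}
For $\sigma\in(m_0,b)$, let $y(\sigma)\in(a,m_0)$ solve $\int_{y(\sigma)}^\sigma(x-m_0)\,dN^\circ(x)=0$, and put
\[
\theta(\sigma)=\frac{m_0-y(\sigma)}{\sigma-y(\sigma)},\qquad N_\sigma=(1-\theta(\sigma))\delta_{y(\sigma)}+\theta(\sigma)\delta_\sigma,\qquad d\pi(\sigma)=\frac{dN^\circ(\sigma)}{\theta(\sigma)} .
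\]
Then $\pi$ is a probability measure with positive density on $(m_0,b)$, and $\int N_\sigma\,d\pi(\sigma)=N^\circ$. Moreover, $N_\sigma$ has mean $m_0$ and $\theta(\sigma)\ge\rho$ for every $\sigma$.
\end{lemma}

Let $F_\sigma=K_0|_{[0,a]}+MN_\sigma$. Up to $a$ we have $C_{F_\sigma}=C_{K_0}$. On $[a,S]$ the convex function $C_{F_\sigma}$ is at most $p(S-t)$, since this holds at both ends by \eqref{eq:B1}. So $\bH\succeq F_\sigma$ by \eqref{eq:tangent}. The top atom of $F_\sigma$ is $M\theta(\sigma)\ge M\rho\ge p$. Hence \emph{every $F_\sigma$ is pure}.

\begin{lemma}\label{lem:relax}
Let $K$ be unbeatable with $\alpha<1$. Then $\int u\,dF\le1/n$ whenever $\bH\succeq F$.
\end{lemma}
\begin{proof}
Since $F_\sigma$ is pure,
\begin{equation}\label{eq:Fsigma}
\frac1n\ge U(F_\sigma,K)=U(K_0,K)+M\Big(\int u\,dN_\sigma-\bar u\Big).
\end{equation}
By \eqref{eq:K0}, $\int u\,dN_\sigma\le\bar u$ for all $\sigma$. Let $K^\circ$ be $K$ with its part $(t_2-t_1)N$ replaced by $(t_2-t_1)N^\circ$. Then $u_{K^\circ}=\min\{\ell,\varphi(t_2)\}$ on $(a,S)$. Using $\int\ell\,dN=\ell(m_0)=\bar u$, we get
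\begin{align*}
U(K^\circ,K)-\tfrac1n&=(t_2-t_1)\Big(\int u\,dN^\circ-\bar u\Big)\le0,\\
U(K,K^\circ)-\tfrac1n&=(t_2-t_1)\Big(\int\min\{\ell,\varphi(t_2)\}\,dN-\bar u\Big)\le0 .
\end{align*}
By Lemma~\ref{lem:convex}, both are equalities. The second shows that $N$ has no mass above $b$, so $u(b)=u(S)$. The first shows that $\int u\,dN_\sigma=\bar u$ for $\pi$-almost every $\sigma$. For these $\sigma$, \eqref{eq:K0} and \eqref{eq:Fsigma} give $U(F_\sigma,K)=1/n$.

Fix such a $\sigma$, and let $\bH\succeq F$. If $F$ is supported on $[0,\sigma]$, put $F'=F$. Otherwise obtain $F'$ by pooling at $\sigma$ an upper quantile range of $F$ whose mean is $\sigma$; there is one because $\sigma>m$. In both cases $\bH\succeq F'$, $F'$ is supported on $[0,\sigma]$, and
\[
U(F',K)\ge\int u(\min\{x,\sigma\})\,dF(x)\ge\int u\,dF-\big(u(S)-u(\sigma)\big).
\]
The mixture $(1-\varepsilon)F_\sigma+\varepsilon F'$ has an atom of at least $(1-\varepsilon)p$ at its top point $\sigma$. Because $\sigma<S$, Lemma~\ref{lem:capped}(b) shows that it is pure for small $\varepsilon>0$. So it earns at most $1/n$, and therefore $U(F',K)\le1/n$. Now let $\sigma\uparrow b$ through such values.
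\end{proof}

\xhdr{Step 5 -- Prices and implementation}
Let $\mu_0=\bH$ and $\mu_1=H|_{[0,S)}$. By Lemma~\ref{lem:capped}(a), $\mu_1\succeq F$ if and only if $F+p\delta_S\in\cK_1$. A price function can be written as $P(x)=P(0)+\int(x-t)_+\,d\gamma_P(t)$ on $[0,S]$, for a nonnegative measure $\gamma_P$ on $[0,S)$. Hence, if $\mu_j\succeq F$ and $\int P\,d\mu_j<\infty$, then
\begin{equation}\label{eq:weak}
\int P\,d\mu_j-\int P\,dF=\int(C_{\mu_j}-C_F)\,d\gamma_P\ge0 .
\end{equation}
We need the following form of the duality theorem of \citet{DM19}, which assumes no regularity beyond continuity and monotonicity.

\begin{lemma}\label{lem:duality}
Let $u:[0,S]\to[0,1]$ be continuous and nondecreasing, and let $j\in\{0,1\}$. There is a price function $P\ge u$ with $\int P\,d\mu_j\le\sup\{\int u\,dF:\mu_j\succeq F\}$.
\end{lemma}

Call the index $1$ \emph{active} if $\alpha>0$, and the index $0$ active if $\alpha<1$.

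\begin{lemma}\label{lem:prices}
Let $K$ be unbeatable, and fix a decomposition. There are price functions satisfying (ii) and (iii). The support of $K|_{[0,S)}$ is an interval $[0,b']$. For active $j$, we have $u=P_j$ on $\supp K_j\cap[0,S)$, and $P_j$ is affine on each open interval where $C_{K_j}<C_{\bH}$.
\end{lemma}
\begin{proof}
Every member of $\cK_1$ is pure, so Lemma~\ref{lem:duality} gives $P_1\ge u$ satisfying its inequality in (iii). If $\alpha<1$, Lemmas~\ref{lem:relax} and~\ref{lem:duality} give such a $P_0$. By \eqref{eq:weak}, $U(K_j,K)\le1/n$ for active $j$. These payoffs average to $1/n$, so all the inequalities used are tight. As $u$ and $P_j$ are continuous on $[0,S)$, this proves the last sentence of the lemma.

Let $b'$ be the top of the support of $K|_{[0,S)}$. Suppose some $x\in[0,b')$ is not in $\supp K$, and let $y<S$ be the first support point above $x$. Since $y$ is not an atom, $u(x)=u(y)$, and $u>u(y)$ to the right of $y$. Take an active $j$ with $y\in\supp K_j$. Then $P_j(y)=u(y)=u(x)\le P_j(x)$. Being convex and nondecreasing, $P_j$ is constant on $[0,y]$. It is larger to the right of $y$, so it is not affine near $y$. Hence $C_{K_j}(y)=C_{\bH}(y)$, that is, $\int_0^yK_j(t)\,dt=\int_0^yH(t)\,dt>0$. So $K_j$ has mass below $y$, and on this mass $u=P_j=u(y)$. Thus $K$ charges $\{t\le y:K(t)=K(y)\}$, which is impossible without an atom. So the support is $[0,b']$.

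Next we construct $P_0$ when $\alpha=1$, using the deviations identified by \citet{DFHTX}. Here $u=P_1$ on $[0,b')$, so $u$ is convex on $[0,b']$ and constant on $[b',S]$.
\begin{itemize}
\item If $b'=S$, take $P_0=P_1$ and use $u(S)\le\tau(1)$.
\item If $b'\le m$, take the constant $P_0=u(m)=U(\delta_m,K)\le1/n$.
\item If $m<b'<S$, choose $x^\dagger\in(0,b')$ such that $\bH$ has conditional mean $b'$ above $x^\dagger$. Let $F$ be $\bH$ with that part pooled at $b'$. Its top atom exceeds $p$, so it is pure. Let $P_0$ equal $u$ on $[0,x^\dagger]$ and then follow the line through $(x^\dagger,u(x^\dagger))$ and $(b',u(b'))$. This is a price function above $u$, and $\int P_0\,d\bH=U(F,K)\le1/n$.
\end{itemize}
Finally, each of the three terms in (ii) is at least $u$. On $[0,b')$ some $P_j$ equals $u$ at each point, and on $[b',S)$ the constant does. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
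Part (a) is in Lemma~\ref{lem:exist}. By Lemmas~\ref{lem:exist} and~\ref{lem:prices}, every equilibrium law satisfies (i)--(iii), and (ii) implies (ii$'$).

Conversely, assume (i), (ii$'$) and (iii), and let $v_K$ be as in the proof of Lemma~\ref{lem:exist}. By \eqref{eq:weak}, $\int v_K\,dF\le1/n$ for all $F\in\cK_0\cup\cK_1$. This covers every pure $F$. It also gives $\int v_K\,dK\le\int u_K\,dK$, which excludes atoms below $S$. So $K$ is unbeatable.

To finish (b) and (d), we show that an unbeatable $K$ is the law of a strategy of the form in (d). Any strategy with law $K$ is then an equilibrium. If $\alpha=1$, then $K\in\cK_1$ is pure, and we take $b=b'$. Let $\alpha<1$, and use the decomposition and notation of Step~4. The convex function $C_{K_0}(t)-p(S-t)$ is nonpositive at $a$ and negative just below $S$, so it is negative on $(a,S)$. By \eqref{eq:tangent} and Lemma~\ref{lem:prices}, $P_0$ is affine on $(a,S)$. As $(a,b')\subseteq\supp K_0$, the function $u$ is affine on $[a,b']$, where it rises from $\varphi(t_1)$ to $\varphi(t_2)$. Then $\bar u=\int u\,dN=u(m_0)$, so $(m_0-a)/(b'-a)=\rho$. Hence $b'=b$ and $N=N^\circ$. By Lemma~\ref{lem:twopoint},
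\[
K=\alpha K_1+(1-\alpha)\int F_\sigma\,d\pi(\sigma).
\]
Here $K_1$ is pure. By Lemma~\ref{lem:capped}(b), $F_\sigma$ is the capped law of
\[
G_\sigma=K_0|_{[0,a]}+M(1-\theta(\sigma))\,\delta_{y(\sigma)}+M\theta(\sigma)\,\delta_{\sigma+c/(M\theta(\sigma))},
\]
which depends continuously on $\sigma$. This proves (b) and (d).

For (c), two equilibrium laws $K$ and $L$ satisfy $U(L,K)\le1/n$ and $U(K,L)\le1/n$. For $n\ge3$, Lemma~\ref{lem:convex} gives $K=L$. For $n=2$, $U(F,K)$ is affine in $K$, so mixtures of equilibria are equilibria. Example~\ref{ex:multi} has infinitely many equilibrium laws.
\end{proof}

\section{Applications and Implications of Theorem~\ref{thm:main}}\label{sec:app}

We first record what the theorem says about pure equilibria.

\begin{corollary}\label{cor:pure}
The set of equilibrium laws depends on $(H,c)$ only through $\bH$. A pure symmetric equilibrium exists if and only if some equilibrium law has $\alpha=1$. If one exists and $n\ge3$, then every symmetric equilibrium, pure or mixed, has the same law as it does.
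\end{corollary}
\begin{proof}
Conditions (i)--(iii) involve only $\bH$ and $n$. A pure law $\bG$ has an atom at $\sigma_G$, so by (d) it can be an equilibrium law only if $\sigma_G=S$. The rest follows from (c) and (d).
\end{proof}

\subsection{Closed-Form Equilibria for Concave Priors}\label{sec:concave}

Suppose $H^{n-1}$ is concave on $[0,S]$. For this class, \citet{DFHTX} give a simple test for the existence of a pure equilibrium. We find an equilibrium whether or not the test succeeds. Put
\[
\bar x=\frac{n(m-pS)}{q},\qquad T(\alpha)=p\,\tau(\alpha)+\frac qn(\alpha q)^{n-1}.
\]
Let $\alpha_1$ be the least $\alpha\in[0,1]$ with $\tau(\alpha)\le S/(nm)$, or $1$ if there is none. Let $\alpha_2$ be the least $\alpha\in[0,1]$ with $T(\alpha)\le1/n$; it exists because $T(1)=1/n$.

\begin{proposition}\label{prop:concave}
Let $H^{n-1}$ be concave on $[0,S]$, and let $\alpha=\max\{\alpha_1,\alpha_2\}$. The distribution $K$ with an atom $\alpha p$ at $S$ and the following values on $[0,S)$ is an equilibrium law. For $n\ge3$ it is the only one.
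\begin{enumerate}
\item[(A)] If $\alpha=1$, then $K(x)^{n-1}=q^{n-1}\min\{x/\bar x,1\}$.
\item[(B)] If $\alpha_2\le\alpha_1<1$, then $K(x)^{n-1}=\min\{x/(nm),\,(1-\alpha p)^{n-1}\}$.
\item[(C)] If $\alpha_1<\alpha_2<1$, then $K(x)^{n-1}=\min\{(\alpha q)^{n-1}x/\bar x,\ P_0(x),\ (1-\alpha p)^{n-1}\}$, where $P_0$ is the line through $(\bar x,(\alpha q)^{n-1})$ and $(m,1/n)$.
\end{enumerate}
More generally, the formula in (C) gives an equilibrium law for every $\alpha\in(0,1)$ with $\alpha\ge\alpha_1$ and $T(\alpha)=1/n$.
\end{proposition}

The proof is in Appendix~\ref{app:app}. Case (A) is the pure equilibrium of \citet{DFHTX}, and (B) has the linear form that \citet{AW23} found for binary prizes. Case (C) has neither form. We now return to the three examples.

If $nm\le S$, then $\alpha_1=0$, and $\alpha_2=0$ because $T(0)=p\le m/S\le 1/n$. No sender then uses the maximal reservation value, and $K(x)^{n-1}=x/(nm)$ on $[0,nm]$. Example~\ref{ex:intro} is of this kind, since $2m\approx0.2415$ and $S\approx0.2431$. The uniform distribution on $[0,2m]$ is therefore an equilibrium law there.

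In Example~\ref{ex:kink} we have $p=\frac25$, $m=\frac{43}{200}$, $\bar x=\frac3{40}$ and $T(\alpha)-\frac13=(1-\alpha)(5-7\alpha)/75$. So $\alpha_2=\frac57$. Since $\tau(\frac57)=\frac{109}{147}<\frac{100}{129}=S/(3m)$, we have $\alpha_1<\alpha_2$, and (C) gives the stated law.

In Example~\ref{ex:multi} we have $S=\frac18$, $p=\frac12$, $m=\frac5{64}$ and $\bar x=\frac1{16}$. Then $\tau(\alpha)=1-\alpha/4$, so $\alpha_1=\frac45$ and $T\equiv\frac12$. The last sentence of the proposition applies to every $\alpha\in[\frac45,1)$.

\subsection{Existence with Asymmetric Boxes}

The argument of Step~1 extends to boxes that are not identical. The proof is in Appendix~\ref{app:app}.

\begin{proposition}\label{prop:asym}
Let each box $i$ have its own prior $H_i$ and cost $c_i$, as in Section~\ref{sec:model}. Suppose the agent gives higher priority to boxes with larger $\sigma_{H_i}$, and orders boxes with equal $\sigma_{H_i}$ uniformly at random. Then the senders' game has a mixed Nash equilibrium.
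\end{proposition}

\section{Conclusion}

Once senders may randomize, the symmetric game always has an equilibrium, its law is unique when there are at least three senders, and two price functions characterize it. For general priors the characterization is a convex feasibility problem rather than a formula. We have not treated priors with atoms or determined exactly when two senders have several equilibrium laws. For asymmetric boxes we have proved only existence, and only under one tie-breaking rule.

\appendix

\section{Missing Proofs for Section~\ref{sec:capped}}\label{app:capped}

\begin{proof}[Proof of Lemma~\ref{lem:capped}]
(a) If $\bH\succeq F$, then $F(\{S\})=\lim_{t\uparrow S}C_F(t)/(S-t)\le\lim_{t\uparrow S}C_{\bH}(t)/(S-t)=p$.

For $t\le\sigma_G$ we have $(\min\{x,\sigma_G\}-t)_+=(x-t)_+-(x-\sigma_G)_+$. Hence $C_{\bG}=(C_G-c)_+$. It follows that $\bG$ has mean $m$ and that $\bH\succeq\bG$. Continuity also follows, because weak convergence of distributions on $[0,1]$ is equivalent to pointwise convergence of the functions $C$. If $\sigma_G<S$, then $\bG$ has no mass at $S$. If $\sigma_G=S$, then $C_G\le C_H$ with equality at $S$. Comparing right derivatives gives $G((S,1])\ge p$, so $\bG(\{S\})=p$.

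(b) The distribution $G$ has mean $m+c=\lambda$. For $t\le\sigma$,
\[
C_G(t)=C_F(t)+c\le C_{\bH}(t)+c=C_H(t).
\]
On $[\sigma,\sigma+c/s]$ the function $C_G$ falls linearly from $c$ to $0$, and afterwards it vanishes. The tangent to $C_H$ at $S$ is $c+p(S-t)$. It is at least $c$ at $\sigma$, and by hypothesis it is at least $0$ at $\sigma+c/s$. So $C_G\le C_H$ everywhere, and $G\in\cG$. Finally, $C_G(\sigma)=c$ gives $\sigma_G=\sigma$ and $\bG=F$.
\end{proof}

\section{Missing Proofs for Section~\ref{sec:eq}}\label{app:eq}

\begin{proof}[Proof of Lemma~\ref{lem:ties}]
We have $v^-\le v$, and the set $Z=\{v^-\ne v\}$ is a countable subset of $[0,S)$. Fix $G\in\cG$.

We first arrange that $\sigma_G\notin Z$. This needs an argument only if $\sigma_G<S$. For $\delta\in[0,1)$ let $G^\delta=(1-\delta)G+\delta H$, with reservation value $\sigma^\delta$. Since $C_{G^\delta}(S)<c$, we have $\sigma^\delta<S$ and so $C_H(\sigma^\delta)>c$. For $\delta'>\delta$, $G^{\delta'}$ is a proper mixture of $G^\delta$ and $H$, so $\sigma^{\delta'}>\sigma^\delta$. Hence $\sigma^\delta\notin Z$ for some arbitrarily small $\delta$. Also
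\[
\int v(\min\{x,\sigma^\delta\})\,dG^\delta(x)\ge(1-\delta)\int v\,d\bG .
\]
So we may assume that $\sigma_G\notin Z$.

Now $\int(v-v^-)\,d\bG$ is a sum over atoms $x<\sigma_G$ of $G$. Fix $\delta\in(0,1)$, and choose finitely many of these atoms that account for all but $\delta$ of the sum. At each of them $C_G(x)<C_H(x)$. Indeed, $C_H$ is differentiable on $\mathbb R$, and a convex function cannot touch it from below at a kink. Split each chosen atom, moving a fraction $1-\delta$ of it to $x+\delta\varepsilon$ and the rest to $x-(1-\delta)\varepsilon$. This preserves the mean. It changes $C_G$ only within distance $\varepsilon$ of the chosen atoms, and by at most $\varepsilon$. For small $\varepsilon>0$ the new distribution $G'$ therefore lies in $\cG$ and has the same reservation value. Since $v^-(x+\delta\varepsilon)\ge v(x)$, we get $\int v^-\,d\bG'\ge\int v\,d\bG-2\delta$.
\end{proof}

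\begin{proof}[Proof of Lemma~\ref{lem:twopoint}]
On $(a,b)$ the distribution $N^\circ$ has a positive density proportional to $\ell^{-\omega}$, where $\omega=(n-2)/(n-1)\in[0,1)$. Its mean is $m_0$. So $y$ is a well-defined continuous decreasing bijection from $(m_0,b)$ to $(a,m_0)$. By its definition, $y$ carries the measure $(\sigma-m_0)\,dN^\circ(\sigma)$ to $(m_0-y)\,dN^\circ(y)$.

Clearly $N_\sigma$ has mean $m_0$. In $\int N_\sigma\,d\pi$, the upper atoms contribute $\theta\,d\pi=dN^\circ$ on $(m_0,b)$. The lower atoms contribute the image under $y$ of
\[
(1-\theta)\,d\pi=\frac{\sigma-m_0}{m_0-y(\sigma)}\,dN^\circ(\sigma),
\]
which is $N^\circ$ on $(a,m_0)$. So the mixture is $N^\circ$, and in particular $\pi$ has mass one.

The conditional mean of $N^\circ$ on $[y(\sigma),\sigma]$ is $m_0$. Rescaling this interval to $[0,1]$, we see that $\theta(\sigma)$ is the mean of the density proportional to $(k+z)^{-\omega}$, where $k=\ell(y(\sigma))/(\ell(\sigma)-\ell(y(\sigma)))$. In the same way, $\rho$ is this mean for $k_0=\ell(a)/(\ell(b)-\ell(a))$. We have $k\ge k_0\ge0$, so the likelihood ratio $((k_0+z)/(k+z))^\omega$ is nondecreasing in $z$. Hence $\theta(\sigma)\ge\rho$.
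\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:duality}]
We start with the standard Hahn--Banach argument for the convex order \citep[cf.][]{S65}. For $f\in C[0,S]$, let $\Phi(f)$ be the infimum of $\int Q\,d\mu_j$ over continuous convex $Q\ge f$. This functional is finite and sublinear, so there is a linear $\Lambda\le\Phi$ with $\Lambda(u)=\Phi(u)$. For $f\le0$ we have $\Lambda(f)\le\Phi(f)\le0$, so $\Lambda$ is integration against a nonnegative measure $F$. For continuous convex $Q$ we have $\int Q\,dF\le\Phi(Q)=\int Q\,d\mu_j$. Thus $\mu_j\succeq F$ and $\int u\,dF=\Phi(u)$.

Take continuous convex $Q_k\ge u$ with $\int Q_k\,d\mu_j\to\Phi(u)$. Replacing $Q_k(x)$ by $\min_{y\ge x}Q_k(y)$, we may assume that $Q_k$ is nondecreasing. It stays convex, and it stays above $u$ because $u$ is nondecreasing. For $x<S$ we have $\mu_j([x,S])>0$ and $0\le Q_k(x)\le\int Q_k\,d\mu_j/\mu_j([x,S])$. By Helly's selection theorem, a subsequence converges pointwise on $[0,S)$ to a price function $P\ge u$. Along it, $P(S)\le\liminf Q_k(S)$ by monotonicity. Fatou's lemma gives $\int P\,d\mu_j\le\Phi(u)$.
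\end{proof}

\section{Missing Proofs for Section~\ref{sec:app}}\label{app:app}

\begin{proof}[Proof of Proposition~\ref{prop:concave}]
We check (i), (ii$'$) and (iii). Put $e=m-pS=\int_0^Sx\,dH$ and $\beta(\alpha)=(\alpha q)^{n-1}/\bar x$. Concavity gives $H(x)^{n-1}\ge q^{n-1}x/S$ on $[0,S]$, so $e\le qS/n$ and $\bar x\le S$. We have $T=p\tau+e\beta$, and hence
\begin{equation}\label{eq:id}
T(\alpha)-\frac1n=p\Big(\tau(\alpha)-\frac S{nm}\Big)+e\Big(\beta(\alpha)-\frac1{nm}\Big).
\end{equation}
Also $T(\alpha)=\int_0^1h(s\alpha)\,ds$ for the convex function $h(s)=q\varphi(sq)+p\varphi(1-sp)$. So $T$ is convex, and $T\le1/n$ exactly on $[\alpha_2,1]$. The function $\tau$ is strictly decreasing.

We use single crossing: if two distributions $F$ and $F'$ have equal means, and $F-F'$ is first nonnegative and then nonpositive, then $F\succeq F'$. It has the following consequence.

$(*)$ \emph{Let $F$ be a distribution on $[0,S]$ with mean $m$ and $F(0)=0$. If $F^{n-1}$ is convex on some interval $[0,d)$ and $F\ge q$ on $[d,S]$, then $\bH\succeq F$.}

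Indeed, $H^{n-1}-F^{n-1}$ vanishes at $0$, is concave on $[0,d)$, and is nonpositive on $[d,S)$.

\emph{Case (A).} The mean of $K$ is $q\bar x/n+pS=m$, so $K\in\cK_1$ by $(*)$. The function $P_1(x)=\beta(1)x$ satisfies (iii), as $e\beta(1)+p\tau(1)=T(1)=1/n$. If $\alpha_1=1$, then $\tau(1)\ge S/(nm)$, so $\beta(1)\le1/(nm)$ by \eqref{eq:id}. In this case take $P_0(x)=x/(nm)$. If $\alpha_2=1$, then $0\ge T'(1)=h(1)-T(1)=q^{n-1}-1/n$. In this case take $P_0\equiv1/n$.

\emph{Case (B).} Here $\varphi(1-\alpha p)\le\tau(\alpha)\le S/(nm)$. So $K(S-)=1-\alpha p$, and $P_0(x)=P_1(x)=x/(nm)$ satisfy (ii) and (iii). If $\alpha>0$, then $\tau(\alpha)=S/(nm)$. Whether or not $\alpha>0$, we thus have $u_K(x)=x/(nm)$ for $K$-almost every $x$, so $K$ has mean $m$. If $\alpha=0$, then (i) follows from $(*)$.

Let $\alpha>0$. For $t\in[0,q]$ define distribution functions, equal to $1$ at $S$, by
\[
K_1^t=\min\Big\{q,\ \max\Big\{K,\frac{K-(1-\alpha)t}{\alpha}\Big\}\Big\},\qquad K_0^t=\frac{K-\alpha K_1^t}{1-\alpha}\qquad\text{on }[0,S).
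\]
Both equal $K$ while $K\le t$. After that only $K_1^t$ increases, until it reaches $q$. Then only $K_0^t$ increases, until it reaches $1$. The first moment of $K_1^t$ on $[0,S)$ is continuous in $t$. It equals $nm\,e\beta(\alpha)$ at $t=0$ and $nm\,e\beta(1)$ at $t=q$. By \eqref{eq:id}, $\beta(\alpha)\le1/(nm)$ because $\alpha\ge\alpha_2$, and $\beta(1)\ge1/(nm)$ because $\tau(1)\le S/(nm)$. So for some $t$ this moment is $e$. For this $t$, both $K_1^t$ and $K_0^t$ have mean $m$.

As a function of $z=x/(nm)$, $(K_1^t)^{n-1}$ has slope $1$ up to $z=t^{n-1}$. From there until $K_1^t$ reaches $q$, its slope is
\[
\alpha^{-(n-1)}\big(1-(1-\alpha)t\,z^{-1/(n-1)}\big)^{n-2},
\]
which is nondecreasing and at least $1/\alpha$. So $K_1^t\in\cK_1$ by $(*)$. Single crossing gives $K_1^t\succeq K_0^t$, so $K_0^t\in\cK_0$.

\emph{Case (C).} Let $\alpha\in(0,1)$ satisfy $\alpha\ge\alpha_1$ and $T(\alpha)=1/n$. This includes $\alpha=\alpha_2$ in case (C). By \eqref{eq:id}, $\beta(\alpha)\ge1/(nm)$. Since $T(\alpha)=T(1)=1/n$, the function $h$ has average $1/n$ on both $[0,\alpha]$ and $[\alpha,1]$. So $h(\alpha)\le1/n$, as in the proof of Lemma~\ref{lem:block}, and $\varphi$ has average $1/n$ on $[\alpha q,1-\alpha p]$.

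Put $P_1(x)=\beta(\alpha)x$. Then $P_1(\bar x)=\varphi(\alpha q)<1/n\le P_1(m)$. Hence $\bar x<m$, and $P_0$ has a positive slope no larger than that of $P_1$. In particular $P_0(0)\ge0$. Let $P_0(b)=\varphi(1-\alpha p)$. Then $P_0(q\bar x+pb)=h(\alpha)\le P_0(m)$. So $q\bar x+pb\le m=q\bar x/n+pS$, and $b<S$.

Thus $K=\alpha K_1+(1-\alpha)K_0$, where $K_1\in\cK_1$ is the distribution in (A) and $K_0$ is $K$ conditioned on $[\bar x,b]$. We have $\int P_0\,dK_0=1/n=P_0(m)$, so $K_0$ has mean $m$. Single crossing gives $K_1\succeq K_0$, which proves (i). Condition (ii) holds by definition. The left sides in (iii) are $P_0(m)$ and $T(\alpha)$, and both equal $1/n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:asym}]
Write $S_i=\sigma_{H_i}$, and let $K^1,\dots,K^n$ be the laws of a mixed profile $\xi$. Define $v_i$ on $[0,S_i]$ by
\[
v_i(x)=\prod_{j\ne i}K^j(x)\quad(x<S_i),\qquad v_i(S_i)=\mathbb E\prod_{j\text{ ahead of }i}K^j(S_i-),
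\]
where the expectation is over the priority order. A box $j$ behind $i$ has $S_j\le S_i$, so $v_i(S_i)$ is exactly the probability that $i$ wins with capped value $S_i$. The function $v_i$ is nondecreasing, and the winning probability of $i$ lies between $v_i^-$ and $v_i$ everywhere. For each $x$, $v_i^-(x)$ is lower semicontinuous in $\xi$.

Consider the compact set of pairs $(\xi,V)$ with $V\in[0,1]^n$ and $\sum_iV_i=1$. For each $i$ and each strategy $G$ of sender $i$, the condition $\int v_i^-\,d\bG\le V_i$ defines a closed subset. Any finitely many of these conditions are met by a Nash equilibrium of a finite subgame containing the strategies concerned, together with its payoff vector. So some pair $(\xi,V)$ meets them all. By Lemma~\ref{lem:ties}, no strategy earns sender $i$ more than $V_i$ against $\xi$. The payoffs under $\xi$ sum to $1=\sum_iV_i$, so each sender earns exactly $V_i$. Hence $\xi$ is a Nash equilibrium.
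\end{proof}

\end{document}
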